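\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\coc}{\operatorname{coc}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Determinants, switching, and the Tur\'an problem for cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $r$-uniform hypergraph is a cocycle if each set of $r+1$ vertices spans an even number of hyperedges. For even $r$, Kalai asked how large a cocycle can be, and conjectured that the answer is the Tur\'an number of the complete hypergraph on $r+1$ vertices. The classical construction has density less than $3/4$. Using determinants over a finite field together with switching, we show that the maximum density is $1-(\lambda+o(1))/r$ for a constant $1\le\lambda<4.42$. Thus the conjecture predicts the number of missing hyperedges correctly up to a constant factor. We also obtain hypergraphs in which all but a proportion $O(1/r)$ of the $(r+1)$-sets span exactly one hyperedge, so the edge-statistics theorem has no analogue that is uniform in $r$.
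\end{abstract}

\section{Introduction}\label{sec:intro}

Let $K_{r+1}^r$ be the complete $r$-uniform hypergraph on $r+1$ vertices. Its \emph{Tur\'an number} $\ex(n,K_{r+1}^r)$ is the largest size of an $r$-uniform hypergraph on $n$ vertices that does not contain it, and its \emph{Tur\'an density} $\pi(K_{r+1}^r)$ is the limit of $\ex(n,K_{r+1}^r)/\binom nr$. The density is unknown for $r\ge3$, but its order of approach to $1$ is understood. A counting argument of de Caen \cite{dC83} gives $1-\pi(K_{r+1}^r)\ge1/r$. Frankl and R\"odl \cite{FR85} matched this up to a logarithmic factor, and Pikhurko \cite{P25} removed the logarithm by proving that $1-\pi(K_{r+1}^r)\le4.911/(r+1)$ for large $r$. For later developments on hypergraphs with $r+1$ vertices, see \cite{PYZ26}.

A natural way to exclude $K_{r+1}^r$ is by parity. A set of vertices \emph{spans} the hyperedges that it contains, and an $r$-uniform hypergraph is a \emph{cocycle} if each $(r+1)$-set spans an even number of hyperedges. For $r=2$ the cocycles are the complete bipartite graphs, and for $r=3$ they are the two-graphs. The hypergraphs of Frankl and F\"uredi \cite{FF84}, in which each $(r+1)$-set spans $0$ or $2$ hyperedges, are further examples. Write $\coc(n,r)$ for the largest size of an $r$-uniform cocycle on $n$ vertices. When $r$ is odd, the complete hypergraph is a cocycle. When $r$ is even, no cocycle contains $K_{r+1}^r$, and so
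\begin{equation}\label{eq:kalai}
\coc(n,r)\le\ex(n,K_{r+1}^r).
\end{equation}
Kalai (see \cite{K15}) raised the problem of finding $\coc(n,r)$ and conjectured that \eqref{eq:kalai} is an equality for all even $r$. For $r=2$ this is Mantel's theorem.

It is convenient to pass to complements. For even $r$, call an $r$-uniform hypergraph an \emph{odd cover} if each $(r+1)$-set spans an odd number of hyperedges. These are exactly the complements of cocycles. The least density of an odd cover on $n$ vertices is non-decreasing in $n$, by averaging, and we denote its limit by
\[
\tau(r)=1-\lim_{n\to\infty}\coc(n,r)\Big/\binom nr .
\]
A construction of Giraud \cite{G90} for $r=4$, and of de Caen, Kreher and Wiseman \cite{dCKW88} for all even $r$, gives the upper bound in
\begin{equation}\label{eq:old}
\frac1r\le\tau(r)\le\frac14+2^{-r}.
\end{equation}
We know of no earlier construction of odd covers with density below $1/4$. The constructions in \cite{FR85,P25} ensure that each $(r+1)$-set misses a hyperedge, but they do not control the parity of the number missed. Our main result, proved in Section \ref{sec:bounds}, shows that the lower bound in \eqref{eq:old} has the correct order.

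\begin{theorem}\label{thm:main}
There is a constant $\lambda$ with $1\le\lambda<4.42$ such that, as $r\to\infty$ through the even integers,
\[
\tau(r)=\frac{\lambda+o(1)}{r}.
\]
\end{theorem}

The exact form of Kalai's conjecture is not decided here. Theorem \ref{thm:main} does show that it holds up to a constant factor in the number of missing hyperedges, whatever the number of vertices.

\begin{corollary}\label{cor:kalai}
For all sufficiently large even $r$ and all $n>r$,
\[
\binom nr-\ex(n,K_{r+1}^r)\le\binom nr-\coc(n,r)\le4.42\left(\binom nr-\ex(n,K_{r+1}^r)\right).
\]
\end{corollary}

The method can also control the number of hyperedges spanned, and not only its parity. Answering a question of Alon, Hefetz, Krivelevich and Tyomkyn \cite{AHKT20}, Jain, Kwan, Mubayi and Tran \cite{JKMT25} proved the following edge-statistics theorem. If $k$ is large in terms of $r$ and $\eps>0$, and $0<\ell<\binom kr$, then in any sufficiently large $r$-uniform hypergraph the proportion of $k$-sets spanning exactly $\ell$ hyperedges is at most $1/e+\eps$. It is natural to ask whether this bound, or any bound less than $1$, holds without the dependence of $k$ on $r$. The answer is no, even when $k-r$ tends to infinity.

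\begin{theorem}\label{thm:one}
There is an absolute constant $C$ for which the following hold.
\begin{itemize}
\item[(a)] For all $r,s\ge1$ and $n\ge r+s$, there is an $r$-uniform hypergraph on $n$ vertices in which the proportion of $(r+s)$-sets spanning exactly one hyperedge is at least $1-Cs^3/r$.
\item[(b)] If $s=1$, $r$ is odd and $n\ge r+2$, then this proportion is at most $1-1/(r+2)$ in every $r$-uniform hypergraph on $n$ vertices.
\end{itemize}
\end{theorem}

Our construction has features in common with the work of Gunderson and Semeraro \cite{GS17} on the Frankl--F\"uredi problem for $r=4$. They represent vertices by vectors in $\F_q^2$ and define hyperedges by the quadratic characters of determinants. Relations among the determinants then dictate how many hyperedges a $5$-set spans. They also pass between their hypergraphs and tournaments, using switching to normalize a tournament at one vertex. Determinants and switching both appear here too. In our setting the dimension grows with the uniformity, $q$ is proportional to it, and we record which determinants vanish. This reduces the count on a large set to a count on a subset of bounded size. That subset may have either parity, and normalizing an odd cover at one vertex supplies what is needed when its size is even.

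The result is a sparse hypergraph in which a constant proportion of the sets span an odd number of hyperedges. The other sets are treated recursively. The shape of the recursion comes from Pikhurko \cite{P25} and goes back to work on covering codes \cite{CEK02}. To make it respect parity, we write it as a cup product.

Section \ref{sec:det} constructs the determinant hypergraphs. Theorem \ref{thm:count} identifies the hyperedges spanned by a typical set, and Theorem \ref{thm:transfer} estimates the densities. Section \ref{sec:switch} contains the switching and product constructions.

Theorem \ref{thm:main} and Corollary \ref{cor:kalai} are deduced in Section \ref{sec:bounds}, and Theorem \ref{thm:one} in Section \ref{sec:one}. Some questions are collected in Section \ref{sec:open}, and a short numerical calculation is given in the Appendix.

\section{Determinant hypergraphs}\label{sec:det}

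Unless stated otherwise, hypergraphs have vertex set $[n]=\{1,\dots,n\}$. We write $X-x$ for $X\setminus\{x\}$ and $X+x$ for $X\cup\{x\}$. Uniformity $0$ is allowed. The only $0$-uniform odd cover is $\{\emptyset\}$, so $\tau(0)=1$.

Let $k\ge2$, let $q$ be a prime, and give each vertex $x$ a vector $v_x\in\F_q^{k-1}$. Vectors whose dimension grows with the uniformity were used in a Tur\'an problem by Ellis, Ivan and Leader \cite{EIL24}, who took the bases as hyperedges. Our hyperedges will be chosen from among the non-bases.

\begin{definition}
The \emph{rank} of $X\subseteq[n]$ is the dimension of the span of $\{v_x\mid x\in X\}$. A \emph{relation} on $X$ is a vector $(a_x)_{x\in X}$ over $\F_q$ with $\sum_{x\in X}a_xv_x=0$. Let
\[
Z(X)=\{x\in X\mid a_x=0\text{ in every relation on }X\}.
\]
For a $(k-1)$-set $R$, let $D(R)$ be the determinant of the vectors $v_x$, $x\in R$, taken in increasing order of $x$.
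\end{definition}

In matroid language, $Z(X)$ is the set of coloops of $X$. The next lemma shows that each singular subset of a $k$-set of full rank determines all the others.

\begin{lemma}\label{lem:Z}
Let $S$ be a $k$-set of rank $k-1$ and let $x\in S$. Then $x\in Z(S)$ if and only if $D(S-x)=0$. In that case $S-x$ has rank $k-2$ and $Z(S-x)=Z(S)-x$.
\end{lemma}

\begin{proof}
The relations on $S$ form a one-dimensional space. By Cramer's rule, it is spanned by a relation with $a_y=\pm D(S-y)$ for all $y\in S$. This gives the first assertion. The relations on $S-x$ are those relations on $S$ for which $a_x=0$. Hence, if $x\in Z(S)$, the sets $S$ and $S-x$ have the same one-dimensional space of relations, and the second assertion follows.
\end{proof}

\begin{definition}[Determinant hypergraph]\label{def:D}
Let $I$ be a finite set of positive integers and, for each $j\in I$, let $g_j$ be a $(j-1)$-uniform hypergraph. Define a $(k-1)$-uniform hypergraph $\calD$ by declaring $R$ to be a hyperedge if and only if $R$ has rank $k-2$ and $Z(R)$ is a hyperedge of one of the $g_j$.
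\end{definition}

\begin{theorem}\label{thm:count}
Let $S$ be a $k$-set of rank $k-1$ and let $j=|Z(S)|$. If $j\in I$, then the number of hyperedges of $\calD$ spanned by $S$ equals the number of hyperedges of $g_j$ spanned by $Z(S)$. If $j\notin I$, then $S$ spans no hyperedge of $\calD$.
\end{theorem}

\begin{proof}
We apply Lemma \ref{lem:Z}. If $x\in S\setminus Z(S)$, then $S-x$ has rank $k-1$ and is not a hyperedge. If $x\in Z(S)$, then $S-x$ has rank $k-2$ and $Z(S-x)$ is the $(j-1)$-set $Z(S)-x$. So $S-x$ is a hyperedge exactly when $j\in I$ and $Z(S)-x\in g_j$.
\end{proof}

From now on, the vectors $v_x$ are chosen independently and uniformly at random, and $n\ge k$. Let $P_j$ be the probability that a given $k$-set $S$ has rank $k-1$ and satisfies $|Z(S)|=j$. For $\nu>0$, write $p_j(\nu)=e^{-\nu}\nu^j/j!$.

\begin{lemma}\label{lem:prob}
The following statements hold.
\begin{itemize}
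\item[(a)] A given $k$-set has rank less than $k-1$ with probability at most $1/(q(q-1))$.
\item[(b)] If $j$ and $\nu$ are fixed, $k\to\infty$ and $k/q\to\nu$, then $P_j\to p_j(\nu)$.
\item[(c)] For $j\ge1$, a given $(k-1)$-set $R$ has rank $k-2$ and satisfies $|Z(R)|=j-1$ with probability $\frac{q}{q-1}\cdot\frac jkP_j$.
\end{itemize}
\end{lemma}

\begin{proof}
There are $(q^{k-1}-1)/(q-1)$ hyperplanes in $\F_q^{k-1}$, and each contains all $k$ vectors with probability $q^{-k}$. This proves (a).

The matrix with columns $v_x$, $x\in S$, has a distribution that is invariant under right multiplication by $\operatorname{GL}(k,q)$. Conditional on the rank being $k-1$, its kernel is therefore a uniformly random one-dimensional subspace of $\F_q^k$. For $j<k$, the conditional probability that $|Z(S)|=j$ is thus the proportion of non-zero vectors with exactly $j$ zero coordinates, namely
\[
\binom kj\frac{(q-1)^{k-j}}{q^k-1}=(1+o(1))\binom kjq^{-j}\left(1-\frac1q\right)^{k-j}.
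\]
This tends to $p_j(\nu)$, and (b) follows from (a).

For (c), choose $x\notin R$ and put $S=R+x$. By Lemma \ref{lem:Z}, the following two events are the same:
\begin{itemize}
\item $R$ has rank $k-2$, $|Z(R)|=j-1$, and $v_x$ lies outside the span of the vectors of $R$;
\item $S$ has rank $k-1$, $|Z(S)|=j$, and $x\in Z(S)$.
\end{itemize}
The probability of the first is $1-1/q$ times the probability we want. By symmetry, the probability of the second is $jP_j/k$.
\end{proof}

The following definition measures how close a sparse hypergraph can come to being an odd cover.

\begin{definition}
Let $k\ge1$ and $\gamma,\eps\in[0,1]$. The pair $(\gamma,\eps)$ is \emph{attainable for $k$} if, for every $n\ge k$, there is a random $(k-1)$-uniform hypergraph on $[n]$ in which
\begin{itemize}
\item[(i)] each $(k-1)$-set is a hyperedge with probability at most $\gamma$; and
\item[(ii)] each $k$-set spans an even number of hyperedges with probability at most $\eps$.
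\end{itemize}
\end{definition}

\begin{theorem}\label{thm:transfer}
Fix $\nu>0$ and a finite set $I$ of positive integers. Suppose that $(\gamma_j,\eps_j)$ is attainable for $j$, for each $j\in I$, and put
\begin{equation}\label{eq:ctheta}
c=\sum_{j\in I}p_j(\nu)\,j\gamma_j,\qquad
\theta=1-\sum_{j\in I}p_j(\nu)(1-\eps_j).
\end{equation}
Then, as $k\to\infty$, a pair of the form $\left((c+o(1))/k,\ \theta+o(1)\right)$ is attainable for $k$.
\end{theorem}

\begin{proof}
By the prime number theorem, we may choose primes $q=q(k)$ with $k/q\to\nu$. Let $k>\max I$ and $n\ge k$. For $j\in I$, take a random hypergraph $g_j$ attaining $(\gamma_j,\eps_j)$, independently of the vectors, and form $\calD$. By Lemma \ref{lem:prob}(c), each $(k-1)$-set is a hyperedge with probability at most
\[
\frac{q}{q-1}\cdot\frac1k\sum_{j\in I}P_j\,j\gamma_j .
\]
By Theorem \ref{thm:count}, each $k$-set spans an odd number of hyperedges with probability at least $\sum_{j\in I}P_j(1-\eps_j)$. Neither bound depends on $n$, and Lemma \ref{lem:prob}(b) completes the proof.
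\end{proof}

\section{Switching and products}\label{sec:switch}

In this section a hypergraph is identified with its indicator function, with values in $\F_2$. For a $(k-1)$-uniform hypergraph $g$, its \emph{coboundary} is the $k$-uniform hypergraph
\[
\delta g(S)=\sum_{x\in S}g(S-x).
\]
Every term of $\delta\delta g$ occurs twice, so $\delta\delta g=0$. Cocycles are the solutions of $\delta f=0$, and odd covers are the solutions of $\delta f=1$.

We shall use the following observation twice. For even $r$ and $n>r$, permuting the vertices of a smallest odd cover uniformly at random gives a random odd cover in which each $r$-set is a hyperedge with probability at most $\tau(r)$.

\subsection{Normalizing at a vertex}

To \emph{switch} a hypergraph $g$ is to add a coboundary to it, which leaves $\delta g$ unchanged. For graphs and tournaments, a switching class can be normalized at any vertex $w$, and the normalized member is read off from the triples through $w$ (compare \cite[Section 5.2]{GS17}). The same device, in higher uniformity, underlies the basic filling inequality for cocycles (see \cite{MW14}). We apply it to odd covers.

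\begin{lemma}\label{lem:switch}
If $j\ge1$ is odd, then $(\tau(j-1),0)$ is attainable for $j$. If $j\ge2$ is even, then $(\tau(j),\tau(j))$ is attainable for $j$.
\end{lemma}

\begin{proof}
For odd $j$, use the random $(j-1)$-uniform odd cover described above. For even $j$, let $f$ be such a random $j$-uniform odd cover on $[n+1]$, and put $w=n+1$. For a $(j-1)$-set $T\subseteq[n]$, define $g(T)=f(T+w)$. Every $j$-set $S\subseteq[n]$ satisfies
\[
1=\delta f(S+w)=f(S)+\delta g(S).
\]
Thus $S$ spans an even number of hyperedges of $g$ exactly when $f(S)=1$. Both this event and the event $g(T)=1$ have probability at most $\tau(j)$.
\end{proof}

For small $j$ we shall use Lemma \ref{lem:switch} with the classical odd covers. Since their parity property is essential here, we recall the proof.

\begin{proposition}[\cite{dCKW88,G90}]\label{prop:classical}
For even $r\ge2$, we have $\tau(r)\le\frac14+2^{-r}$.
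\end{proposition}

\begin{proof}
Colour each vertex red or blue, independently and uniformly, and give each pair of differently coloured vertices an independent uniform label in $\F_2$. Let $M(X)$ be the sum of the labels inside $X$. Declare an $r$-set $R$ to be a hyperedge if it has an even number of vertices of each colour and $M(R)=0$. This happens with probability $2^{1-r}+\frac12(\frac12-2^{1-r})=\frac14+2^{-r}$.

An $(r+1)$-set $S$ has exactly one colour class $A$ of odd size, and $S-x$ can be a hyperedge only if $x\in A$. Each labelled pair in $S$ contains exactly one vertex of $A$. So the number of hyperedges spanned by $S$ is, modulo $2$,
\[
\sum_{x\in A}\bigl(1+M(S-x)\bigr)=|A|+(|A|-1)M(S)=1.\qedhere
\]
\end{proof}

\subsection{A product construction}

When $k$ is odd, the $k$-sets on which a hypergraph fails to be an odd cover form a cocycle. The failures can therefore be corrected by the cup product of this cocycle with a second odd cover. We give the calculation directly.

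\begin{proposition}\label{prop:product}
Let $k\ge3$ be odd and $b\ge2$ be even. If $(\gamma,\eps)$ is attainable for $k$, then
\[
\tau(k-1+b)\le\gamma+\eps\,\tau(b).
\]
\end{proposition}

\begin{proof}
Put $r=k-1+b$ and let $n>r$. Let $g$ attain $(\gamma,\eps)$ and set $z=1+\delta g$. As $k+1$ is even, $\delta z=0$. Independently of $g$, let $h$ be a random $b$-uniform odd cover in which each $b$-set is a hyperedge with probability at most $\tau(b)$. For $R=\{x_1<\dots<x_r\}$, define
\begin{equation}\label{eq:product}
f(R)=g(\{x_1,\dots,x_{k-1}\})+z(\{x_1,\dots,x_k\})\,h(\{x_k,\dots,x_r\}).
\end{equation}
Then $f(R)=1$ with probability at most $\gamma+\eps\tau(b)$. It suffices to show that $f$ is always an odd cover.

Let $S=\{y_1<\dots<y_{r+1}\}$, and put
\[
A=\{y_1,\dots,y_k\},\qquad A^+=A+y_{k+1},\qquad B=\{y_k,\dots,y_{r+1}\}.
\]
From \eqref{eq:product},
\[
f(S-y_i)=\begin{cases}
g(A-y_i)+z(A^+-y_i)\,h(B-y_k)&\text{if }i\le k,\\
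g(A-y_k)+z(A)\,h(B-y_i)&\text{if }i>k.
\end{cases}
\]
There are $b$ indices $i>k$ and $b$ is even, so the terms involving $g$ sum to $\delta g(A)$. Since $\delta z(A^+)=0$, we have $\sum_{i\le k}z(A^+-y_i)=z(A)$. The remaining terms therefore sum to
\[
z(A)\sum_{i=k}^{r+1}h(B-y_i)=z(A)\,\delta h(B)=z(A).
\]
Hence $\delta f(S)=\delta g(A)+z(A)=1$.
\end{proof}

The empty graph shows that $(0,1)$ is attainable for $k=3$, which gives the following.

\begin{corollary}\label{cor:mono}
For even $b\ge2$, we have $\tau(b+2)\le\tau(b)$.
\end{corollary}

\section{Extremal bounds}\label{sec:bounds}

We now combine the two preceding sections. Throughout this section $r$ is even, and we write
\[
L=\limsup_{r\to\infty}r\,\tau(r).
\]

\begin{proposition}\label{prop:L}
Let $c$ and $\theta$ be as in Theorem \ref{thm:transfer}, and suppose that $\theta<1$. Then
\[
L\le\frac{c}{(1-\sqrt\theta)^2}.
\]
\end{proposition}

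\begin{proof}
Note that $\theta\ge p_0(\nu)>0$. For large $r$, let $b$ be the least even integer with $b\ge\sqrt\theta\,r$, and let $k=r+1-b$. Then $b<r$, the integer $k$ is odd, and $k/r\to1-\sqrt\theta$. Theorem \ref{thm:transfer} and Proposition \ref{prop:product} give
\begin{equation}\label{eq:rec}
r\,\tau(r)\le\frac{c}{1-\sqrt\theta}+o(1)+\bigl(\sqrt\theta+o(1)\bigr)\,b\,\tau(b).
\end{equation}
In particular, there are constants $K$ and $\rho<1$ such that $r\tau(r)\le K+\rho\,b\tau(b)$ for all large $r$. By induction, $r\tau(r)$ is bounded, so $L$ is finite. Since $b\to\infty$, taking upper limits in \eqref{eq:rec} gives $L\le c/(1-\sqrt\theta)+\sqrt\theta\,L$, as required.
\end{proof}

The lower bound needs only a simple count. Let $n>r$, and suppose that each $(r+1)$-set contains a member of a given family of $r$-sets. An $r$-set lies in $n-r$ sets of size $r+1$, so the size of the family is at least $\binom n{r+1}/(n-r)$. Together with \eqref{eq:kalai}, this shows that
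\begin{equation}\label{eq:chain}
\frac1{r+1}\binom nr\le\binom nr-\ex(n,K_{r+1}^r)\le\binom nr-\coc(n,r)\le\tau(r)\binom nr.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First take $\nu=4$ and $I=\{1,\dots,9\}$, with the pairs $(\gamma_j,\eps_j)$ supplied by Lemma \ref{lem:switch} and Proposition \ref{prop:classical}. The calculation in the Appendix gives $c<1.37$ and $\sqrt\theta<0.443$. By Proposition \ref{prop:L},
\[
L<\frac{1.37}{0.557^2}<4.42.
\]
In particular, $\tau(r)\to0$. Also $L\ge1$, by \eqref{eq:chain}.

It remains to show that $r\tau(r)$ converges. For this we apply Proposition \ref{prop:L} again, starting from odd covers of a large fixed uniformity. Let $m$ be a large even integer, and take
\[
\nu=m+m^{2/3},\qquad I=\{j\mid m<j\le m+2m^{2/3}\}.
\]
By Lemma \ref{lem:switch} and Corollary \ref{cor:mono}, the pair $(\tau(m),\tau(m))$ is attainable for every $j\in I$. The Poisson distribution $p_j(\nu)$ has mean and variance $\nu$, so Chebyshev's inequality gives $\sum_{j\notin I}p_j(\nu)\le\nu m^{-4/3}\le2m^{-1/3}$. The quantities in \eqref{eq:ctheta} thus satisfy
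\[
c\le(1+2m^{-1/3})\,m\tau(m),\qquad\theta\le2m^{-1/3}+\tau(m).
\]
Proposition \ref{prop:L} now shows that $L\le(1+o(1))\,m\tau(m)$ as $m\to\infty$. Hence $L\le\liminf m\tau(m)$, and the theorem holds with $\lambda=L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kalai}]
By Theorem \ref{thm:main}, we have $(r+1)\tau(r)<4.42$ for all large even $r$. The two ends of \eqref{eq:chain} then differ by a factor of less than $4.42$.
\end{proof}

\section{Sets spanning exactly one hyperedge}\label{sec:one}

Consider Definition \ref{def:D} with $I=\{1\}$ and $g_1=\{\emptyset\}$. The hyperedges of $\calD$ are then the $(k-1)$-sets whose vectors are minimally dependent. By Theorem \ref{thm:count}, a $k$-set $S$ of rank $k-1$ spans one hyperedge if $|Z(S)|=1$, and none otherwise. Choose $q$ with $k/q\to1$. Since $1/3<p_1(1)<1$, Lemma \ref{lem:prob} shows that, for all large $k$,
\begin{itemize}
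\item[(D1)] each $(k-1)$-set is a hyperedge with probability at most $1/k$;
\item[(D2)] each $k$-set spans no hyperedge with probability at most $2/3$; and
\item[(D3)] each $k$-set spans two or more hyperedges with probability at most $1/k$.
\end{itemize}
Property (D3) allows the recursion of \cite{P25} to be run with almost no double covering.

\begin{proposition}\label{prop:one}
There is a constant $C_0$ such that, for all $n\ge m\ge1$, there is a random $(m-1)$-uniform hypergraph $h_m$ on $[n]$ in which each $(m-1)$-set is a hyperedge with probability at most $C_0/m$, and each $m$-set spans exactly one hyperedge with probability at least $1-C_0/m$.
\end{proposition}

\begin{proof}
Fix $n$. Given $m$, put $k=\lceil m/5\rceil$ and $b=m-k$. Choose an absolute constant $m_0$ such that, for $m>m_0$, properties (D1)--(D3) hold and $m/b\le9/7$. For $m\le m_0$, let $h_m$ be empty. For $m>m_0$, take $\calD$ and $h_b$ independently, and declare an $(m-1)$-set to be a hyperedge of $h_m$ if
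\begin{itemize}
\item[(i)] its first $k-1$ vertices form a hyperedge of $\calD$; or
\item[(ii)] its first $k$ vertices span no hyperedge of $\calD$, and its last $b-1$ vertices form a hyperedge of $h_b$.
\end{itemize}
Let $\alpha_m$ be the largest probability with which an $(m-1)$-set is a hyperedge of $h_m$. Let $\beta_m$ be the largest probability with which an $m$-set fails to span exactly one hyperedge. For $m>m_0$, properties (D1) and (D2) give
\begin{equation}\label{eq:alpha}
\alpha_m\le\frac1k+\frac23\alpha_b.
\end{equation}

Let $S$ be an $m$-set. Write $A$ for its first $k$ vertices and $B$ for its last $b$ vertices. Except with probability at most $1/k+\alpha_b$, we have
\[
A-\max A\notin\calD\qquad\text{and}\qquad B-\min B\notin h_b.
\]
Suppose that this is so. For $x\in A$, the set $S-x$ cannot satisfy (ii), so it is a hyperedge exactly when $A-x\in\calD$. For $x\in B$, it cannot satisfy (i), so it is a hyperedge exactly when $A$ spans no hyperedge of $\calD$ and $B-x\in h_b$. Thus $S$ spans exactly one hyperedge if $A$ spans exactly one hyperedge of $\calD$. The same is true if $A$ spans none and $B$ spans exactly one hyperedge of $h_b$. By (D2) and (D3),
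\begin{equation}\label{eq:beta}
\beta_m\le\frac2k+\alpha_b+\frac23\beta_b.
\end{equation}

From \eqref{eq:alpha} we get $m\alpha_m\le5+\frac67b\alpha_b$, and so $m\alpha_m\le35$ for all $m$, by induction. Then \eqref{eq:beta} gives $m\beta_m\le55+\frac67b\beta_b$, and so $m\beta_m\le\max\{385,m_0\}$ for all $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
For (a), we may assume that $s\le r$. Write $r=r_1+\dots+r_s$ with each $r_i\ge\lfloor r/s\rfloor$, so that $r_i+1\ge r/s$. For each $i$, let $h^{(i)}$ be the random $r_i$-uniform hypergraph from Proposition \ref{prop:one}. Divide an $r$-set, in increasing order, into consecutive blocks of sizes $r_1,\dots,r_s$. Declare it to be a hyperedge if its $i$th block belongs to $h^{(i)}$ for every $i$.

Let $S$ be an $(r+s)$-set, divided into consecutive blocks $S_1,\dots,S_s$ of sizes $r_1+1,\dots,r_s+1$. If the $i$th block of an $r$-subset of $S$ is an interval of $S$, then it is one of $s+1$ intervals, determined by the number of omitted vertices that precede it. Except with probability at most
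\[
\bigl(s(s+1)+s\bigr)\frac{C_0s}{r}\le\frac{3C_0s^3}{r},
\]
the following holds for every $i$: none of these $s+1$ intervals belongs to $h^{(i)}$, and $S_i$ spans exactly one hyperedge of $h^{(i)}$.

In that case, each block of a hyperedge $R\subseteq S$ skips a vertex of $S$ between its first and last elements. Only $s$ vertices are omitted in all, so each block skips exactly one, and the $i$th block of $R$ lies in $S_i$. Conversely, the union of one hyperedge of $h^{(i)}$ from each $S_i$ is a hyperedge. Hence $S$ spans exactly one hyperedge. Taking expectations proves (a), with $C=3C_0$.

For (b), let $h$ be an $r$-uniform hypergraph with $r$ odd. Since $r+2$ is odd, $\delta(1+\delta h)=1$. Thus the $(r+1)$-sets spanning an even number of hyperedges of $h$ form an odd cover. By \eqref{eq:chain}, their proportion is at least $1/(r+2)$.
\end{proof}

\section{Open questions}\label{sec:open}

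The constant $4.42$ has not been optimized. Any improvement to Proposition \ref{prop:classical} for $r\le8$ would lower it, by Proposition \ref{prop:L}. In the other direction, the bound $\lambda\ge1$ makes no use of parity.

\begin{question}
What is the value of $\lambda$? In particular, is $\lambda>1$?
\end{question}

Kalai's conjecture would allow the factor in Corollary \ref{cor:kalai} to be replaced by $1$. The following weaker statement may be more approachable.

\begin{question}
Does $\tau(r)/(1-\pi(K_{r+1}^r))$ tend to $1$ as $r\to\infty$ through the even integers?
\end{question}

By Theorem \ref{thm:one}, the conclusion of the edge-statistics theorem fails whenever $0<k-r=o(r^{1/3})$. We do not know where it begins to hold.

\begin{question}
How large must $k$ be, in terms of $r$, for the bound $1/e+o(1)$ to hold for all $0<\ell<\binom kr$? Is it enough that $k/r\to\infty$?
\end{question}

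\section*{Appendix: The values of $c$ and $\theta$}

The table lists the terms of \eqref{eq:ctheta} for $\nu=4$ and $I=\{1,\dots,9\}$. Here $w_j=4^j/j!$, so that $p_j(4)=e^{-4}w_j$.

\begin{center}
\begin{tabular}{cccccc}
$j$&$w_j$&$\gamma_j$&$\eps_j$&$w_j\,j\gamma_j$&$w_j(1-\eps_j)$\\ \hline
1&$4$&$1$&$0$&$4$&$4$\\
2&$8$&$1/2$&$1/2$&$8$&$4$\\
3&$32/3$&$1/2$&$0$&$16$&$32/3$\\
4&$32/3$&$5/16$&$5/16$&$40/3$&$22/3$\\
5&$128/15$&$5/16$&$0$&$40/3$&$128/15$\\
6&$256/45$&$17/64$&$17/64$&$136/15$&$188/45$\\
7&$1024/315$&$17/64$&$0$&$272/45$&$1024/315$\\
8&$512/315$&$65/256$&$65/256$&$208/63$&$382/315$\\
9&$2048/2835$&$65/256$&$0$&$104/63$&$2048/2835$
\end{tabular}
\end{center}

The last two columns sum to $4708/63<74.74$ and $124448/2835>43.89$, respectively. Since $0.018315<e^{-4}<0.018316$, we obtain $c<1.37$ and $\theta<0.1962<0.443^2$.

\end{document}
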